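\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcounter{theo}
\newtheorem{thr}{Theorem}
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prp}[theo]{Proposition}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmrk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Dsp}{\mathsf{D}}
\newcommand{\Rem}{\mathsf{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mt}{\widetilde{\mathscr{M}}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
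\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\te}{\widetilde{e}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}

\title{Stochastic Quantisation of the Schwarzian Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the Langevin dynamics of the Schwarzian action for the Weil--Petersson metric on $\Diff(\T)/\SL$. It is Malliavin's canonical Brownian motion on circle homeomorphisms with a nonlocal drift. At every temperature $\sigma^2$ we prove that the equation has a unique global strong solution from every initial condition of class $C^{1+\gamma}$, that the Schwarzian measure is its only invariant probability measure, and that the law of every solution converges to this measure in total variation. We also prove a spectral gap, which is of order $\sigma^{-2}$ at low temperatures. The gap comes from the fact that the Schwarzian measure is uniformly log-concave in coordinates given by cross-ratios with one fixed endpoint.
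\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The Schwarzian Field Theory describes the boundary of the disk in Jackiw--Teitelboim gravity and the soft mode of the Sachdev--Ye--Kitaev model \cite{MS,SSS}. Its fields are diffeomorphisms of the circle $\T=\R/\mathbb{Z}$ modulo post-composition by M\"obius maps. Its path integral is the formal measure
\begin{equation}\label{eqFormal}
e^{-\I(\phi)/\sigma^2}\d\mathrm{Vol}(\phi),\qquad
\I(\phi)=-\int_\T\big[\Schw_\phi(\tau)+2\pi^2\phi'(\tau)^2\big]\d\tau,
\end{equation}
where $\Schw_\phi$ is the Schwarzian derivative and $\mathrm{Vol}$ is the symplectic volume of the Virasoro coadjoint orbit $\Diff(\T)/\SL$ \cite{SW}. The symplectic form is the K\"ahler form of the Weil--Petersson metric \cite{NV,TT}. So $\mathrm{Vol}$ is also the Riemannian volume of that metric.

Bauerschmidt, Losev and Wildemann \cite{BLW}, following Belokurov and Shavgulidze \cite{BS}, built a finite measure $\M_{\sigma^2}$ for \eqref{eqFormal} out of a Brownian bridge and characterised it by a change of variables formula. Losev computed its non-crossing correlation functions \cite{LosevCorr} and proved a large deviations principle with rate function $\I$ \cite{LosevLDP}. Recent work treats high temperatures \cite{LosevHigh}, other surfaces \cite{GS}, and flat Jackiw--Teitelboim gravity at finite cutoff \cite{Ang}.

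The question behind \cite{LosevLDP} is how the constructed measure is tied to the path integral \eqref{eqFormal}. Large deviations answer it only in the limit $\sigma\to0$, and they do not see the factor $\mathrm{Vol}$. Stochastic quantisation \cite{PW} offers an answer at every temperature. In finite dimensions, $e^{-\I/\sigma^2}\d\mathrm{Vol}$ is the equilibrium of Riemannian Brownian motion with drift $-\sigma^{-2}\nabla\I$. Both ingredients make sense for the Weil--Petersson metric, and they lead to the equation
\begin{equation}\label{eqInformal}
\d\phi_t(\tau)=-\frac1{\sigma^2}\left(\mathrm{p.v.}\!\int_\T\cot\big(\pi[\phi_t(\tau)-\phi_t(s)]\big)\,\phi_t'(s)^2\d s\right)\d t+\sqrt2\,\d W_t\big(\phi_t(\tau)\big),
\end{equation}
understood modulo M\"obius maps. Here $W$ is a Brownian vector field with Cameron--Martin space $H^{3/2}$.

We prove that \eqref{eqInformal} is globally well posed and that every solution relaxes to the Schwarzian measure. The measure is therefore determined, at each temperature, by the action and the geometry of the orbit alone. For example, it is the long-time law of the solution started from the identity.

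Without the drift, \eqref{eqInformal} is Malliavin's canonical Brownian motion \cite{Mal,Fang}. The derivative of the noise has infinite variance at every point, and that process is only a H\"older homeomorphism. The drift, on the other hand, is defined only for $\phi$ smoother than $C^1$. So neither term can be treated as a perturbation of the other. Our proof rests on two observations.
\begin{enumerate}
\item If $\phi$ and $\tphi$ are driven by the same noise, then the noise cancels from $\tphi^{-1}\circ\phi$. This map solves a parabolic equation with no stochastic integrals, whose principal part is the half-Laplacian. One stationary solution then produces all the others.
\item The Schwarzian measure is uniformly log-concave when expressed through the logarithms of cross-ratios with a fixed endpoint. This gives the spectral gap, and also the moment bounds needed for the stationary solution.
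\end{enumerate}

We are not aware of an earlier construction of Langevin dynamics for the Schwarzian theory. The corresponding programme for two-dimensional Yang--Mills theory was carried out in \cite{CCHS,CS}. The search for probability measures attached to the Weil--Petersson diffusion goes back to Airault, Malliavin and Thalmaier \cite{AM,AMT}.

Several techniques below are borrowed. We build a stationary process from quasi-invariance by Dirichlet forms, as in \cite{AR,RS}. Solving for a remainder relative to a stationary process is in the spirit of \cite{DPD}. Global existence is deduced from the strong Feller property as in \cite{HM}, and that property is proved by a Girsanov coupling in the spirit of \cite{ATW}. The description of the Schwarzian theory by Liouville quantum mechanics, which underlies the second observation, comes from \cite{BAK,MTV} and is closely related to \cite{MY}. We derive it from the formulae of \cite{LosevCorr}.

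\subsection{Main results}

\subsubsection{The Langevin equation}

Let $\sltwo$ be the span of the vector fields $1$, $\cos2\pi\theta$, $\sin2\pi\theta$, and let $\Hil h(\theta)=\mathrm{p.v.}\int_\T\cot(\pi[\theta-\theta'])h(\theta')\d\theta'$ be the Hilbert transform. The Weil--Petersson product of vector fields modulo $\sltwo$ is
\begin{equation}
\langle v,u\rangle=\int_\T(v'''+4\pi^2v')\,\Hil u\d\theta=(2\pi)^3\sum_{|n|\ge2}|n|(n^2-1)\,\widehat v_n\overline{\widehat u_n}.
\end{equation}
It is M\"obius invariant. Let $(e_k)$ be the orthonormal basis made of multiples of $\cos2\pi n\theta$ and $\sin2\pi n\theta$, $n\ge2$, ordered by frequency. For a function $F$ of $\phi$, let $\partial_vF$ be its derivative under post-composition by the flow of $v$. Malliavin's diffusion has generator $\sum_k\partial_{e_k}^2$.

Put $w_\phi=\phi'\circ\phi^{-1}$. For smooth $\phi$, the chain rule for the Schwarzian derivative gives
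\[
\partial_v\I(\phi)=-\int_\T(v'''+4\pi^2v')\,w_\phi\d\theta=\langle v,\Hil w_\phi\rangle .
\]
So the gradient of the action is $\Hil w_\phi$, and the Langevin generator is
\begin{equation}\label{eqGen}
L=\sum_k\partial_{e_k}^2-\sigma^{-2}\,\partial_{\Hil w_\phi}.
\end{equation}

To write an equation on the quotient we fix the gauge. Let $\theta_j=j/3$ for $j=0,1,2$. Each class has exactly one representative fixing these three points, and we identify the class with it. For $\gamma\in(0,1/2)$, let $\Dsp^\gamma$ be the set of such representatives with
\[
|\phi|_\gamma:=\|\phi'\|_{C^\gamma}+\|1/\phi'\|_\infty<\infty .
\]
For a vector field $v$, let $\G v$ be $v$ minus the element of $\sltwo$ which agrees with $v$ at the points $\theta_j$. Put
\begin{equation}\label{eqCoeff}
\te_k=\G e_k,\qquad V_\phi=-\sigma^{-2}\G\Hil w_\phi,\qquad a=\sum_k\te_k\cdot\Big(\te_k^{\,\prime}-\sum_je_k'(\theta_j)\Big).
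\end{equation}
The terms of frequency $n$ in the last series are $O(n^{-2})$, so $a$ is continuous. We show in Lemma \ref{lmmGauge} that in this gauge \eqref{eqGen} is the generator of the It\^o equation
\begin{equation}\label{eqSDE}
\d\phi_t(\tau)=\big(V_{\phi_t}+a\big)\big(\phi_t(\tau)\big)\d t+\sqrt2\sum_k\te_k\big(\phi_t(\tau)\big)\d B^k_t ,
\end{equation}
where the $B^k$ are independent Brownian motions. This is the precise form of \eqref{eqInformal}.

\begin{defn}
A \emph{solution} is an adapted process in $\Dsp^\gamma$ which is continuous in $C^1$, has $|\phi_t|_\gamma$ bounded on compact time intervals, and satisfies \eqref{eqSDE} for every $\tau\in\T$.
\end{defn}

\begin{thr}\label{thrWP}
Let $\sigma>0$ and $\gamma\in(0,1/2)$. For every $\phi_0\in\Dsp^\gamma$, equation \eqref{eqSDE} has a strong solution defined for all $t\ge0$, and solutions are pathwise unique.
\end{thr}

\subsubsection{Convergence to the Schwarzian measure}

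Let $P_t$ be the Markov semigroup of \eqref{eqSDE}, and let $\Prob$ be $\M_{\sigma^2}$ divided by its total mass.

\begin{thr}\label{thrErg}
For every $\sigma>0$, the measure $\Prob$ is reversible for \eqref{eqSDE} and is its only invariant probability measure on $\Dsp^\gamma$. For every $\phi_0\in\Dsp^\gamma$ and $t>0$, the law $P_t(\phi_0,\cdot)$ is absolutely continuous with respect to $\Prob$, and
\[
\lim_{t\to\infty}\big\|P_t(\phi_0,\cdot)-\Prob\big\|_{\mathrm{TV}}=0 .
\]
\end{thr}

Let $\Cyl$ be the set of smooth functions of finitely many values $\phi(\tau_i)\in[0,1]$, with $\tau_i\in(0,1)$ rational. For $F,G\in\Cyl$ put $\Gamma(F,G)=\sum_k\partial_{\te_k}F\,\partial_{\te_k}G$. Thus $\Gamma(F):=\Gamma(F,F)$ is the squared length of the Weil--Petersson gradient. Let $\lambda(\sigma)$ be the largest constant such that
\begin{equation}\label{eqPoincare}
\lambda(\sigma)\,\Var_\Prob(F)\le\int\Gamma(F)\d\Prob\qquad\text{for all }F\in\Cyl .
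\end{equation}

\begin{thr}\label{thrGap}
We have $\lambda(\sigma)>0$ for every $\sigma>0$, and
\[
\Var_\Prob(P_tF)\le e^{-2\lambda(\sigma)t}\,\Var_\Prob(F)\qquad\text{for all }F\in L^2(\Prob).
\]
There are constants $c,C,\sigma_0>0$ such that $c\sigma^{-2}\le\lambda(\sigma)\le C\sigma^{-2}$ for $\sigma\le\sigma_0$.
\end{thr}

\begin{rmrk}
The exponential rate is in $L^2(\Prob)$. We do not prove a rate in total variation from a given starting point, and we do not determine the order of $\lambda(\sigma)$ as $\sigma\to\infty$.
\end{rmrk}

\subsubsection{Log-concavity}

The cross-ratio observables
\[
\Obs(\phi;s,t)=\frac{\pi\sqrt{\phi'(s)\phi'(t)}}{\sin(\pi[\phi(t)-\phi(s)])}
\]
are M\"obius invariant. Define
\begin{equation}\label{eqEta}
\eta(\tau)=-\log\Big(\Obs(\phi;0,\tau)\,\frac{\sin\pi\tau}{\pi}\Big),\qquad\tau\in(0,1).
\end{equation}
This function belongs to the space $C_0$ of continuous functions on $[0,1]$ vanishing at both ends, and it determines the class of $\phi$. For $F\colon C_0\to\R$, let $|\nabla F|$ be the supremum of $DF[h]$ over $h\in C_0$ with $\int h'^{\,2}\le1$.

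\begin{thr}\label{thrLC}
Let $\sigma>0$ and $0=t_0<t_1<\dots<t_{n+1}=1$. Under $\Prob$, the vector $(\eta(t_1),\dots,\eta(t_n))$ has a density of the form
\[
\exp\Big\{-\frac2{\sigma^2}\sum_{j=1}^{n+1}\frac{(h_j-h_{j-1})^2}{t_j-t_{j-1}}-U(h_1,\dots,h_n)\Big\},\qquad h_0=h_{n+1}=0,
\]
with $U$ convex. Consequently, for bounded $C^1$ functions $F$ of $\eta$ with bounded derivative,
\[
\Ent_\Prob(F^2)\le\frac{\sigma^2}2\int|\nabla F|^2\d\Prob .
\]
\end{thr}

\subsection{Organisation of the paper}

Section \ref{sectMeasure} lists the known facts about $\M_{\sigma^2}$ that we use. Section \ref{sectLC} proves Theorem \ref{thrLC} and deduces moment bounds. Section \ref{sectPoincare} proves the Poincar\'e inequality \eqref{eqPoincare}. Section \ref{sectStationary} constructs a stationary solution. Section \ref{sectRelative} compares two solutions and proves local well-posedness. Section \ref{sectCoupling} proves the strong Feller property and completes the proofs of Theorems \ref{thrWP}, \ref{thrErg} and \ref{thrGap}.

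\subsection{Preliminaries and notations}

\begin{enumerate}
\item We write $\beta=\sigma^{-2}$. The distance on $\T$ is $d(\cdot,\cdot)$, and $\|\cdot\|_r$ is the norm of $C^r$. Expectations of functions of $\phi$ or $\eta$ with no time index are under $\Prob$.
\item We write $\Lambda=\Hil\partial_\theta$ for the half-Laplacian and $Q_t=e^{-\beta t\Lambda}$. This is convolution with the Poisson kernel, so it is a contraction on H\"older spaces. For $0<\kappa<\rho<1$ and $t\le1$,
\begin{equation}\label{eqSchauder}
\|Q_th\|_{1+\kappa}\le C_\sigma\,t^{\rho-\kappa-1}\|h\|_\rho .
\end{equation}
\item Constants $c,C$ may change from line to line. In Sections \ref{sectLC} and \ref{sectPoincare} they do not depend on $\sigma$.
\end{enumerate}

\section{Schwarzian measure and observables}\label{sectMeasure}

Let $\xi$ be a Brownian bridge of variance $\sigma^2$ on $[0,1]$, and let $\Theta$ be uniform on $\T$ and independent of $\xi$. Put $\phi(\tau)=\Theta+\int_0^\tau e^\xi/\int_0^1e^\xi$. Up to a constant, the unquotiented Schwarzian measure $\Mt$ on $\Diff^1(\T)$ is the law of $\phi$ weighted by $\exp\{2\pi^2\beta\int\phi'^{\,2}\}$. We use the following results.

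\begin{enumerate}
\item[(M1)] \cite{BLW}. The measure $\Mt$ is invariant under post-composition by $\SL$ and under rotations of the argument. With $\nu_H$ the Haar measure of $\SL$, the finite measure $\M_{\sigma^2}$ on the quotient is defined by
\[
\int F\d\Mt=\int\!\!\int F(g\circ\phi)\d\nu_H(g)\d\M_{\sigma^2}(\phi).
\]

\item[(M2)] \cite[Theorem 1]{BLW}. For $\psi\in\Diff^3(\T)$ we have $\int F(\psi^{-1}\circ\phi)\d\Mt=\int F J_\psi\d\Mt$, where
\[
J_\psi(\phi)=\exp\Big\{\beta\int_\T\big[\Schw_\psi+2\pi^2(\psi'^{\,2}-1)\big](\phi(\tau))\,\phi'(\tau)^2\d\tau\Big\}.
\]

\item[(M3)] \cite{LosevCorr}. Each $\Obs(\phi;s,t)$ with $s\ne t$ has a finite exponential moment. For $0=t_0<\dots<t_{n+1}=1$ and positive integers $l_j$, Theorem 1 of that paper gives
\begin{multline*}
\int\prod_{j=1}^n\Obs(\phi;0,t_j)^{l_j}\d\M_{\sigma^2}
=\int_{\R_+^{n+1}}\prod_{j=1}^n\frac{\Gamma\big(\frac{l_j}2\pm ik_j\pm ik_{j+1}\big)}{2\pi^2\,\Gamma(l_j)}\Big(\frac{\sigma^2}2\Big)^{l_j}\\
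\times\prod_{j=1}^{n+1}e^{-(t_j-t_{j-1})\sigma^2k_j^2/2}\,\sinh(2\pi k_j)\,2k_j\d k_j .
\end{multline*}
Here $\Gamma(\cdot\pm\cdot\pm\cdot)$ is the product of the Gamma function over the four choices of signs.

\item[(M4)] \cite{LosevLDP}. As $\sigma\to0$, the measure $\Prob$ converges weakly, in the $C^1$ topology, to the point mass at the identity.
\end{enumerate}

By construction, $\Prob(\Dsp^\alpha)=1$ for every $\alpha<1/2$. We also need the following support property.
\begin{equation}\label{eqSupport}
\text{For each }\phi_0\in\Dsp^\gamma\text{ there is }A\text{ with }\ \Prob\big(|\phi|_\gamma\le A,\ \|\phi-\phi_0\|_\infty<\delta\big)>0\ \text{ for all }\delta>0 .
\end{equation}
Indeed, mollifications of $\phi_0$ are bounded in $C^{1+\gamma}$, the Brownian bridge charges every $C^\gamma$ neighbourhood of a smooth path, and gauge fixing is continuous.

\section{Log-concavity}\label{sectLC}

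\begin{proof}[Proof of Theorem \ref{thrLC}]
\textbf{Step 1.} Let $K_\nu$ be the modified Bessel function. Put
\[
\mathcal K_k(x)=K_{2ik}(4\beta e^{-x}),\qquad\varrho(\d k)=\frac8{\pi^2}\,k\sinh(2\pi k)\d k\quad\text{on }\R_+,
\]
and define
\[
p_t(x,y)=\int e^{-t\sigma^2k^2/2}\,\mathcal K_k(x)\mathcal K_k(y)\,\varrho(\d k),\qquad
q_t(x)=\int e^{-t\sigma^2k^2/2}\,\mathcal K_k(x)\,\varrho(\d k).
\]
By the Kontorovich--Lebedev expansion (see \cite{MY}), $p_t$ is the heat kernel of $\frac{\sigma^2}8\partial_x^2-2\beta e^{-2x}$. The Feynman--Kac formula shows that $e^{2\beta(x-y)^2/t}p_t(x,y)$ is a constant multiple of
\[
\E\exp\Big\{-2\beta\int_0^t\exp\Big(-2\big[x+\tfrac st(y-x)+b_s\big]\Big)\d s\Big\},
\]
where $b$ is a Brownian bridge. The integrand is log-concave in $(x,y,b)$. By Pr\'ekopa's theorem \cite{Pre}, applied to discretisations of $b$, the expectation is log-concave in $(x,y)$.

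We have $|K_{2ik}(z)|\le K_0(z)$, and $K_{2ik}(z)/K_0(z)\to1$ as $z\to\infty$. By dominated convergence, $q_t(x)=\lim_{y\to-\infty}p_t(y,x)/\mathcal K_0(y)$. Hence $e^{2\beta x^2/t}q_t(x)$ is nonnegative and log-concave.

\textbf{Step 2.} By \cite[6.576.4]{GR}, for $l>0$,
\[
\int_\R\mathcal K_k(x)\mathcal K_{k'}(x)e^{-lx}\d x=\frac18\Big(\frac{\sigma^2}2\Big)^l\,\frac{\Gamma(\frac l2\pm ik\pm ik')}{\Gamma(l)} .
\]
We insert this into (M3). The bound $|\mathcal K_k|\le\mathcal K_0$ justifies the use of Fubini's theorem, and the right-hand side of (M3) becomes the integral of $\prod_je^{-l_jx_j}$ against
\begin{equation}\label{eqDensity}
\frac{\pi^2}4\,q_{t_1}(x_1)\prod_{j=2}^np_{t_j-t_{j-1}}(x_{j-1},x_j)\;q_{1-t_n}(x_n)\d x .
\end{equation}
Consider the distribution of $(\Obs(\phi;0,t_j))_j$ weighted by the product of its coordinates. It has an exponential moment, so it is determined by its moments. Therefore \eqref{eqDensity} is the distribution of $x_j=-\log\Obs(\phi;0,t_j)$ under $\M_{\sigma^2}$. The variables $x_j$ and $\eta(t_j)$ differ by constants, so Step 1 gives the claimed form of the density.

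\textbf{Step 3.} Let $\eta^{(n)}$ be the linear interpolation of $\eta$ at the multiples of $2^{-n}$. Its law has density $\exp\{-2\beta\int h'^{\,2}-U\}$ on the space of such piecewise linear functions. By the Bakry--\'Emery criterion \cite{BGL},
\begin{equation}\label{eqLSI}
\Ent\big(F^2(\eta^{(n)})\big)\le\frac{\sigma^2}2\,\E|\nabla F|^2(\eta^{(n)}).
\end{equation}
Since $\eta^{(n)}\to\eta$ uniformly, we may let $n\to\infty$.
\end{proof}

We now express $\phi$ through $\eta$. Let $f_0(\tau)=-\pi\cot\pi\tau$. Given $\eta\in C_0$, let $f\colon(0,1)\to\R$ be the function with
\begin{equation}\label{eqRecover}
f'=\text{const}\cdot e^{-2\eta}f_0',\qquad f(\tfrac13)=f_0(\tfrac13),\qquad f(\tfrac23)=f_0(\tfrac23).
\end{equation}
Then $\phi=f_0^{-1}\circ f$. Indeed, $(f_0\circ\phi)'$ is a multiple of $\Obs(\phi;0,\cdot)^2=e^{-2\eta}f_0'$. We write $N=\|\eta\|_\infty$ and let $m(\sigma)$ be a median of $N$. Since $N$ is continuous in the $C^1$ topology, (M4) gives $m(\sigma)\to0$ as $\sigma\to0$.

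\begin{crl}\label{crlMoments}
For $\alpha<1/2$, all moments of $|\phi|_\alpha$ are finite. Moreover, $\E\|\phi'\|_\infty$ stays bounded as $\sigma\to0$.
\end{crl}

\begin{proof}
The norms $\|h\|_\infty$ and $\|h\|_\alpha$ are Lipschitz with respect to $(\int h'^{\,2})^{1/2}$. Both are almost surely finite at $\eta$, and $\|\eta^{(n)}\|_\alpha\le3\|\eta\|_\alpha$. By \eqref{eqLSI}, Herbst's argument \cite{BGL} and Fatou's lemma, $N$ and $\|\eta\|_\alpha$ have Gaussian tails on the scale $\sigma$ beyond a fixed multiple of their medians.

On $[\frac13,\frac23]$ the function $f$ is bounded, $\phi'=f'/(\pi^2+f^2)$, and the constant in \eqref{eqRecover} lies between $e^{-2N}$ and $e^{2N}$. So on this arc
\[
|\log\phi'|\le C+4N,\qquad\|\phi'\|_\alpha\le Ce^{CN}(1+\|\eta\|_\alpha).
\]
By rotation invariance, the restrictions of $\phi'$ to the other two arcs have the same law.
\end{proof}

\section{Poincar\'e inequality}\label{sectPoincare}

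The Weil--Petersson gradient controls $|\nabla F|$ only up to a factor that grows with $N$. We first show that log-concavity leaves room for such a factor.

\begin{lmm}\label{lmmWeighted}
Let $R=C_1(m(\sigma)+\sigma)$ with a large absolute constant $C_1$. For $F$ as in Theorem \ref{thrLC},
\[
\Var(F)\le C\sigma^2\,\E\Big[\frac{|\nabla F|^2}{(1+N/R)^2}\Big].
\]
\end{lmm}

\begin{proof}
It suffices to prove this for the law $\nu$ of $\eta^{(n)}$, with $N(h)=\|h\|_\infty$, and then let $n\to\infty$. We have $\nu(N\le m(\sigma))\ge1/2$. So Herbst's argument gives $\nu(N\ge r)\le e^{-cr^2/\sigma^2}$ for $r\ge R$.

If $G$ vanishes outside a set of measure $p$, then $\Ent(G^2)\ge\log(1/p)\int G^2\d\nu$ by Jensen's inequality. Together with \eqref{eqLSI}, this shows that for Lipschitz $G$ supported in $\{N\ge r\}$, $r\ge R$,
\[
\int G^2\d\nu\le C\sigma^4r^{-2}\int|\nabla G|^2\d\nu .
\]
Subtracting a constant, we assume that $F$ has mean zero on $\{N\le2R\}$. Let $r_j=2^jR$ for $j\ge0$. Let $\chi_j$ be a $1/r_j$-Lipschitz cutoff, equal to $1$ on $[2r_j,4r_j]$ and supported in $[r_j,8r_j]$. We apply the last inequality to $G=\chi_j(N)F$ and sum over $j$:
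\[
\int_{N\ge2R}F^2\d\nu\le C\sigma^4\int_{N\ge R}\frac{|\nabla F|^2}{N^2}\d\nu+\frac{C\sigma^4}{R^4}\int F^2\d\nu .
\]
The last coefficient is at most $1/2$ if $C_1$ is large.

The set $\{N\le2R\}$ is convex, so the restriction of $\nu$ to it is as log-concave as $\nu$. Hence
\[
\int_{N\le2R}F^2\d\nu\le\frac{\sigma^2}4\int_{N\le2R}|\nabla F|^2\d\nu .
\]
Adding the two bounds and using $\sigma\le R$ proves the lemma.
\end{proof}

By \eqref{eqRecover}, every $F\in\Cyl$ is a bounded $C^1$ function of $\eta\in C_0$ with bounded derivative.

\begin{lmm}\label{lmmCompare}
For $F\in\Cyl$ we have $|\nabla F|^2\le C(1+N)\,\Gamma(F)$.
\end{lmm}

\begin{proof}
\textbf{Step 1.} Let $h\in C_0$ with $\int h'^{\,2}<\infty$. Varying $\eta$ in the direction $h$ changes $f$ by $v\circ f$ plus an affine function of $f$, where $v'=-2h\circ f^{-1}$.

In the coordinate $x=f_0(\theta)$, the squared Weil--Petersson norm of a vector field $v\in C_c^\infty(\R)$ is a constant multiple of
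\[
\iint_{\R^2}\frac{(v'(x)-v'(y))^2}{(x-y)^2}\d x\d y .
\]
This is the half-plane form of the metric \cite{NV,TT}. Such fields are dense, modulo affine functions, among those for which the integral is finite. Convergence of this integral implies pointwise convergence modulo affine functions. So the Cauchy--Schwarz inequality and the substitution $x=f(s)$, $y=f(t)$ give
\begin{equation}\label{eqDF}
DF[h]^2\le C\,\Gamma(F)\iint(h(s)-h(t))^2\,\omega(s,t)\d s\d t,\qquad\omega(s,t)=\frac{f'(s)f'(t)}{(f(s)-f(t))^2}.
\end{equation}

\textbf{Step 2.} We regard $h$ as a function on $\T$. Then $(h(s)-h(t))^2\le d(s,t)\int_{[s,t]}h'^{\,2}$, where $[s,t]$ is the shorter arc. So the double integral in \eqref{eqDF} is at most
\[
\int h'^{\,2}\cdot\sup_{r\in\T}\iint_{r\in[s,t]}d(s,t)\,\omega(s,t)\d s\d t .
\]
Fix $r$ and $j\ge1$. The pairs with $r\in[s,t]$ and $2^{-j-1}<d(s,t)\le2^{-j}$ are covered by a bounded number of products $I\times J$ of dyadic arcs of length $2^{-j-3}$ at distance at least $2^{-j-2}$.

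The integral of $\omega$ over $I\times J$ is the logarithm of a cross-ratio of the values of $f$ at the four endpoints. For $f_0$ this cross-ratio is bounded. By \eqref{eqRecover}, passing from $f_0$ to $f$ multiplies it by at most $e^{8N}$. So the supremum above is at most $\sum_j2^{-j}C(1+N)$.
\end{proof}

Since $(1+N)/(1+N/R)^2\le1+R$, Lemmas \ref{lmmWeighted} and \ref{lmmCompare} give
\begin{equation}\label{eqGapLower}
\lambda(\sigma)\ge\frac{c}{\sigma^2\,(1+\sigma+m(\sigma))}>0 .
\end{equation}

\section{Stationary solution}\label{sectStationary}

\subsection{The generator}

We extend $F\in\Cyl$ to a M\"obius invariant function on $\Diff^1(\T)$, so that \eqref{eqGen} applies to it.

\begin{lmm}\label{lmmGauge}
For $F\in\Cyl$ and $\phi\in\Dsp^\gamma$,
\begin{equation}\label{eqGenGauge}
LF=\sum_k\Big(\partial_{\te_k}^2F-\sum_je_k'(\theta_j)\,\partial_{\te_k}F\Big)+\partial_{V_\phi}F .
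\end{equation}
In particular, $L$ is the generator of \eqref{eqSDE}.
\end{lmm}

\begin{proof}
Let $\ell_j=\frac13\big(1+2\cos2\pi(\theta-\theta_j)\big)$. These fields form the basis of $\sltwo$ with $\ell_j(\theta_i)=\delta_{ij}$, and $\ell_j'(\theta_j)=0$. Write $e_k=\te_k+Z_k$ with $Z_k=\sum_je_k(\theta_j)\ell_j$, and put $[u,v]=uv'-u'v$. Since $\partial_ZF=0$ for $Z\in\sltwo$, we have
\[
\partial_{e_k}^2F=\partial_{\te_k}^2F+\partial_{[Z_k,e_k]}F .
\]
It remains to show that $\sum_k[Z_k,e_k]=-\sum_k\sum_je_k'(\theta_j)e_k$ modulo $\sltwo$. Both series converge uniformly.

We pair both sides with a trigonometric polynomial $v$ with frequencies $|n|\ge2$. The right-hand side gives $-\sum_jv'(\theta_j)$. Let $\Pi$ be the Fourier projection onto $\sltwo$. By M\"obius invariance, $[\ell_j,\cdot]$ is antisymmetric for $\langle\cdot,\cdot\rangle$. So the left-hand side gives
\[
-\sum_j\sum_ke_k(\theta_j)\big\langle e_k,[\ell_j,v]\big\rangle=-\sum_j[\ell_j,v](\theta_j)+\sum_j\big(\Pi[\ell_j,v]\big)(\theta_j).
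\]
Here $[\ell_j,v](\theta_j)=v'(\theta_j)$. The last sum is the trace of the map $Z\mapsto\Pi[Z,v]$ on $\sltwo$. In the Fourier basis its diagonal entries are multiples of $\widehat v_0=0$, so it vanishes.
\end{proof}

\begin{lmm}\label{lmmIBP}
Let $v$ be smooth and vanish at the points $\theta_j$. Put $Y=\int\phi'^{\,2}$ and
\[
b_v(\phi)=\beta\int_\T(v'''+4\pi^2v')\,w_\phi\d\theta-\sum_jv'(\theta_j).
\]
Let $F$ be continuous in the $C^1$ topology and continuously differentiable along the flow of $v$. Suppose that $|F|+|\partial_vF|$ is bounded by a polynomial in $Y$. Then $\E[\partial_vF]=-\E[Fb_v]$.
\end{lmm}

\begin{proof}
First suppose that $F$ vanishes for large $Y$, and extend it invariantly. Let $\psi$ be a smooth diffeomorphism fixing the points $\theta_j$. The triple $(g(\theta_j))_j$ is a coordinate on $\SL$ in which $\nu_H$ has a smooth positive density. We apply (M2) to $F(\phi)\chi_\eps\big((\phi(\theta_j))_j\big)$, where $\chi_\eps$ is an approximate identity at $(\theta_j)_j$. Using (M1) and letting $\eps\to0$, we get
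\[
\prod_j\psi'(\theta_j)\cdot\E\big[F(\psi^{-1}\circ\phi)\big]=\E[FJ_\psi].
\]
Taking for $\psi$ the flow of $v$ and differentiating at time zero gives the claim.

In general, multiply $F$ by a cutoff $\chi(Y/r)$ and let $r\to\infty$. This is justified by $|\partial_vY|\le CY$ and Corollary \ref{crlMoments}.
\end{proof}

Note that $\sum_j\te_k^{\,\prime}(\theta_j)=\sum_je_k'(\theta_j)$, because $\sum_jZ'(\theta_j)=0$ for $Z\in\sltwo$. We apply Lemma \ref{lmmIBP} with $v=\te_k$ to $G\,\partial_{\te_k}F$ and sum over $k$. The Fourier series of $\Hil w_\phi$ converges uniformly, and its partial sums are bounded by a polynomial in $|\phi|_\gamma$. By \eqref{eqGenGauge} and Corollary \ref{crlMoments}, we obtain $LF\in L^2(\Prob)$ and
\begin{equation}\label{eqSym}
\E\,\Gamma(F,G)=-\E[G\,LF],\qquad F,G\in\Cyl .
\end{equation}

\subsection{The process}

By \eqref{eqSym}, the form $\E\,\Gamma(F,G)$ on $\Cyl$ is closable. Let $T_t$ be the symmetric semigroup of its closure.

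\begin{prp}\label{prpStationary}
On some filtered probability space there is a stationary solution of \eqref{eqSDE} with marginal $\Prob$ and semigroup $T_t$. For every $\alpha<1/2$, the process $\log\phi_t'$ is continuous in $C^\alpha$.
\end{prp}

\begin{proof}
\textbf{Step 1.} We embed $\Dsp^\gamma$ into the compact space $[0,1]^{\mathbb Q\cap(0,1)}$ by evaluation, and let $\mathsf K$ be the support of $\Prob$ there. The algebra $\Cyl$ is dense in $C(\mathsf K)$ and contains the constants, and $\Gamma$ obeys the chain rule. So the closed form is a regular, strongly local, conservative Dirichlet form. By \cite[Theorems 7.2.1 and 7.2.2]{FOT}, it has an associated diffusion on $\mathsf K$.

We start this diffusion from $\Prob$. For $F\in\Cyl$, the process $F(\phi_t)-\int_0^tLF(\phi_s)\d s$ is a continuous martingale. Apply this to coordinates and their products. We find that for rational $\tau$ the processes
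\[
\phi_t(\tau)-\phi_0(\tau)-\int_0^t(V_{\phi_s}+a)(\phi_s(\tau))\d s
\]
are martingales with brackets $2\int_0^t\sum_k\te_k(\phi_s(\tau))\,\te_k(\phi_s(\tau'))\d s$. The martingale representation theorem \cite[Theorem 8.2]{DPZ} provides, on an extension of the space, Brownian motions $B^k$ such that \eqref{eqSDE} holds for rational $\tau$.

\textbf{Step 2.} The sum $\sum_k\te_k^{\,2}$ is bounded. By stationarity, Corollary \ref{crlMoments} and the Burkholder--Davis--Gundy inequality, for $p\ge2$ and $|t-s|\le1$,
\[
\E\|\phi_t-\phi_s\|_{L^1}^p\le C_p|t-s|^{p/2}.
\]
Take $\alpha<\alpha'<1/2$. We interpolate between $L^1$ and $C^{1+\alpha'}$ and use the moments of $|\phi_t|_{\alpha'}$. This gives $\delta>0$, independent of $p$, with
\[
\E\|\log\phi_t'-\log\phi_s'\|_\alpha^p\le C_p|t-s|^{\delta p}.
\]
Kolmogorov's criterion gives the required continuous version. By continuity in $\tau$, equation \eqref{eqSDE} then holds for all $\tau$.
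\end{proof}

\section{Comparison of two solutions}\label{sectRelative}

A \emph{forcing} is a progressively measurable vector field $u_t$ which vanishes at the points $\theta_j$ and has $\|u_t\|_2\le1$ (recall that this is the $C^2$ norm). A \emph{solution with forcing $u$} solves \eqref{eqSDE} with $a$ replaced by $a+u_t$. In this section we allow solutions defined only up to a stopping time.

\subsection{Cancellation of the noise}

\begin{prp}\label{prpCancel}
Let $\tphi$ be a solution with forcing $\widetilde u$. Let $\phi$ be an adapted process in $\Dsp^\gamma$, continuous in $C^1$ and with $|\phi_t|_\gamma$ locally bounded. Put $\psi_t=\tphi_t^{-1}\circ\phi_t$. Then $\phi$ is a solution with forcing $u$, driven by the same Brownian motions, if and only if $t\mapsto\psi_t(\tau)$ is absolutely continuous for all $\tau$ and
\begin{equation}\label{eqRel}
(\tphi_t'\circ\psi_t)\;\partial_t\psi_t=\big(V_{\phi_t}+u_t-V_{\tphi_t}-\widetilde u_t\big)\circ\phi_t .
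\end{equation}
\end{prp}

\begin{proof}
By stopping, we may assume that $|\phi_t|_\gamma$ and $|\tphi_t|_\gamma$ are bounded by a constant. Then all drifts are bounded and equicontinuous in space. Fix $\tau$, divide $[0,t]$ into intervals $[t_i,t_{i+1}]$ of length $h$, and put $x_i=\psi_{t_i}(\tau)$. The point $x_i$ is known at time $t_i$. By approximation with simple random variables, the equation for $\tphi$ holds at $x_i$ after that time.

\textbf{Sufficiency.} Write
\[
\phi_{t_{i+1}}(\tau)-\phi_{t_i}(\tau)=\big[\tphi_{t_{i+1}}(x_{i+1})-\tphi_{t_{i+1}}(x_i)\big]+\big[\tphi_{t_{i+1}}(x_i)-\tphi_{t_i}(x_i)\big].
\]
As $h\to0$, the sum of the first brackets tends to $\int_0^t\tphi_s'(\psi_s(\tau))\,\partial_s\psi_s(\tau)\d s$. The map $\theta\mapsto(\te_k(\theta))_k$ is continuous into $\ell^2$. So the sum of the second brackets tends in probability to
\[
\int_0^t\big(V_{\tphi_s}+a+\widetilde u_s\big)(\phi_s(\tau))\d s+\sqrt2\sum_k\int_0^t\te_k(\phi_s(\tau))\d B^k_s .
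\]
By \eqref{eqRel}, the two limits add up to the equation for $\phi$.

\textbf{Necessity.} On $[t_i,t_{i+1}]$ let $\delta_s=\phi_s(\tau)-\tphi_s(x_i)$, so that $\delta_{t_i}=0$. This is a semimartingale with bounded drift. Let $M^i$ be its martingale part. Since $\sum_nn^{-3}\min(1,n^2\delta^2)\le C\delta^2\log(e/|\delta|)$ for $|\delta|\le1$, we have
\[
\frac{\d\langle M^i\rangle_s}{\d s}\le C\,\delta_s^2\log\frac e{|\delta_s|}\le C\,(\delta_s^2+h^2)\log\frac eh .
\]
Gronwall's lemma on an interval of length $h$ gives $\E\delta_s^2\le Ch^2$. Hence $\E(M^i_{t_{i+1}})^2\le Ch^3\log(e/h)$, and $\sum_i\E|M^i_{t_{i+1}}|\to0$.

Let $D_s$ be the right-hand side of \eqref{eqRel} at the point $\tau$. The drift of $\delta_s$ differs from $D_s$ by the increment of $V_{\tphi_s}+a+\widetilde u_s$ over a distance $|\delta_s|$. Therefore
\[
\sum_i\Big|\delta_{t_{i+1}}-\int_{t_i}^{t_{i+1}}D_s\d s\Big|\to0\qquad\text{in probability.}
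\]
On the other hand, uniformly in $i$,
\[
\delta_{t_{i+1}}=\tphi_{t_{i+1}}(x_{i+1})-\tphi_{t_{i+1}}(x_i)=\big(\tphi_{t_i}'(x_i)+o(1)\big)(x_{i+1}-x_i).
\]
Summing over $i$ gives $\psi_t(\tau)-\psi_0(\tau)=\int_0^tD_s/\tphi_s'(\psi_s(\tau))\d s$. Both sides are continuous in $(t,\tau)$, so almost surely this holds for all $t$ and $\tau$.
\end{proof}

\subsection{The parabolic equation}

Equation \eqref{eqRel} can be studied path by path. Put $\zeta=\psi-\id$ and $g=\tphi'\circ\psi$. Then $\phi'=g\psi'$, so $(w_\phi-w_{\tphi})\circ\phi=g\zeta'$. Thus \eqref{eqRel} reads
\begin{equation}\label{eqPDE}
\partial_t\zeta=-\beta\Lambda\zeta+\beta\,\Rem\zeta'+\frac1g\big(\G_\phi(u-\widetilde u)\big)\circ\phi,
\qquad
\Rem z=\Hil z-\frac1g\Big(\G_\phi\Hil\big[(gz)\circ\phi^{-1}\big]\Big)\circ\phi .
\end{equation}
Here $\G_\phi v$ is $v$ minus the element of $\sltwo$ which agrees with $v$ at the points $\phi(\theta_j)$. For gauge-fixed $\phi$ it equals $\G v$. We use $\G_\phi$ so that \eqref{eqPDE} forces $\partial_t\zeta(\theta_j)=0$ even when $\phi$ is not yet known to be gauge-fixed.

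\begin{lmm}\label{lmmSmoothing}
Let $0<\kappa\le\gamma\le\alpha<1/2$ and $0<\rho<\min(\alpha,\gamma+\kappa)$. Suppose that $|\phi|_\gamma$, $\|g\|_\alpha$ and $\|1/g\|_\infty$ are at most $A$. Then $\|\Rem z\|_\rho\le C_A\|z\|_\kappa$.
\end{lmm}

\begin{proof}
Let $\Hil_\phi z=(\Hil[z\circ\phi^{-1}])\circ\phi$. This operator has kernel $\phi'(s)\cot(\pi[\phi(\tau)-\phi(s)])$. We have
\[
\Rem z=(\Hil-\Hil_\phi)z-\frac1g\big(\Hil_\phi(gz)-g\Hil_\phi z\big)+\frac1g\,Z\circ\phi ,
\]
where $Z\in\sltwo$ has size at most $C\|\Hil_\phi(gz)\|_\infty\le C\|z\|_\kappa$. The last term is therefore bounded in $C^\alpha$. Below, $d=d(\tau,s)$ and $\delta=d(\tau,\tau')$.

The kernel $k(\tau,s)$ of $\Hil-\Hil_\phi$ satisfies $|k|\le Cd^{\gamma-1}$ and $|\partial_\tau k|\le Cd^{\gamma-2}$. Also $\int k(\tau,s)\d s=0$, since both operators kill constants. So the first term is bounded, and its increment between $\tau$ and $\tau'$ is
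\[
\int\big(k(\tau,s)-k(\tau',s)\big)\big(z(s)-z(\tau)\big)\d s .
\]
The region $d\le2\delta$ contributes at most $C\delta^{\gamma+\kappa}\|z\|_\kappa$. The region $d>2\delta$ contributes at most $C\delta\int_\delta^1r^{\gamma+\kappa-2}\d r\,\|z\|_\kappa\le C\delta^{\gamma+\kappa}\|z\|_\kappa$.

The commutator in the second term has kernel $\phi'(s)\cot(\pi[\phi(\tau)-\phi(s)])\,(g(s)-g(\tau))$. This is at most $Cd^{\alpha-1}$. For $d>2\delta$, its increment between $\tau$ and $\tau'$ is at most $C(\delta d^{\alpha-2}+\delta^\alpha d^{-1})$. So the commutator is bounded, with increments at most $C\delta^\alpha\log(e/\delta)\|z\|_\infty$.
\end{proof}

From now on $\kappa=\gamma/4$.

\begin{lmm}\label{lmmStability}
Suppose that \eqref{eqRel} holds on $[0,T]$, with $T\le1$ and $|\phi_t|_\gamma,|\tphi_t|_\gamma\le A$. Then
\[
\|\zeta_t\|_{1+\kappa}\le C_A\|\zeta_0\|_{1+\kappa}+C_A\int_0^t(t-s)^{\kappa-1}\|u_s-\widetilde u_s\|_1\d s .
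\]
In particular, solutions with a given forcing are pathwise unique.
\end{lmm}

\begin{proof}
We apply Duhamel's formula to \eqref{eqPDE}. By \eqref{eqSchauder} and Lemma \ref{lmmSmoothing} with $\alpha=\gamma$ and $\rho=2\kappa$,
\begin{equation}\label{eqVolterra}
\|\zeta_t\|_{1+\kappa}\le\|\zeta_0\|_{1+\kappa}+C_A\int_0^t(t-s)^{\kappa-1}\big(\|\zeta_s\|_{1+\kappa}+\|u_s-\widetilde u_s\|_1\big)\d s .
\end{equation}
The estimate follows from the singular Gronwall lemma \cite[Lemma 7.1.1]{Henry}. Uniqueness follows from it and Proposition \ref{prpCancel}.
\end{proof}

\subsection{Local existence}

Fix $\alpha\in(\gamma,1/2)$ and $A_0$ with $\Prob(|\phi|_\alpha\le A_0)>0$. Let $\phi^*$ be the solution of Proposition \ref{prpStationary}, conditioned on $|\phi^*_0|_\alpha\le A_0$. We work on its probability space. Let $S>0$ be the first time at which $|\phi^*_t|_\alpha=2A_0$.

\begin{prp}\label{prpLocal}
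For every $\phi_0\in\Dsp^\gamma$ and every forcing $u$ there is a solution up to a lifetime at which, if it is finite, $|\phi_t|_\gamma$ is unbounded. For every $A$ there are constants $A'$ and $T_A\in(0,1]$, independent of $u$, with the following property. If $|\phi_0|_\gamma\le A$, then the solution exists on $[0,S\wedge T_A]$ and satisfies $|\phi_t|_\gamma\le A'$ there.
\end{prp}

\begin{proof}
We look for $\phi=\phi^*\circ\psi$ and solve \eqref{eqPDE} path by path, with $\tphi=\phi^*$, $\widetilde u=0$ and $\psi_0=(\phi^*_0)^{-1}\circ\phi_0$.

\textbf{Step 1: existence.} Let $T\le S$ and $\eps=\frac12\min\psi_0'$. Let $\mathcal B$ be the set of $\zeta\in C([0,T];C^1)$ with $\|\zeta_t-Q_t\zeta_0\|_{1+\gamma}\le\eps$ for all $t$. This set is closed and convex. Since $Q_t$ preserves lower bounds, $\psi_t'\ge\eps$ on $\mathcal B$. So $|\phi_t|_\gamma$, $\|g_t\|_\alpha$ and $\|1/g_t\|_\infty$ are bounded on $\mathcal B$ in terms of $A$ and $A_0$. Consider the map
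\[
\zeta\mapsto Q_t\zeta_0+\int_0^tQ_{t-s}\Big[\beta\,\Rem\zeta'+\frac1g(\G_\phi u)\circ\phi\Big]_s\d s .
\]
Choose $\rho$ with $\gamma<\rho<\min(\alpha,2\gamma)$. By Lemma \ref{lmmSmoothing}, with $\gamma$ in place of $\kappa$, the bracket is bounded in $C^\rho$. By \eqref{eqSchauder}, the integral has $C^{1+\gamma}$ norm at most $CT^{\rho-\gamma}$. So the map sends $\mathcal B$ into itself for $T\le T_A$.

The images are bounded in $C^{1+\gamma}$ and Lipschitz in time in the uniform norm, so they form a precompact set. If $\zeta$ converges in $\mathcal B$, then the bracket converges uniformly. By interpolation it also converges in $C^{\rho'}$ for $\rho'<\rho$, so the map is continuous. Schauder's theorem gives a fixed point.

The fixed point solves \eqref{eqPDE}. In particular $\zeta_t(\theta_j)=0$, so $\phi_t$ is gauge-fixed and \eqref{eqRel} holds. Since $|\phi^*_t|_\alpha$ is locally bounded, the construction can be restarted as long as $|\phi_t|_\gamma$ stays bounded.

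\textbf{Step 2: adaptedness.} Let $\psi^1,\psi^2$ both solve \eqref{eqRel} relative to $\phi^*$, with the same initial value. By the chain rule, $(\psi^1)^{-1}\circ\psi^2$ solves \eqref{eqRel} relative to $\phi^*\circ\psi^1$, with equal forcings. The estimate of Lemma \ref{lmmStability} is deterministic, so $\psi^1=\psi^2$.

Thus the restriction of $\psi$ to $[0,t]$ is determined by $\phi_0$ and by the restrictions of $\phi^*$ and $u$ to $[0,t]$. This dependence has a Borel graph, so it is measurable. Hence $\phi$ is adapted, and it is a solution by Proposition \ref{prpCancel}.
\end{proof}

For $u=0$ we now have weak existence and pathwise uniqueness up to the lifetime. The Yamada--Watanabe theorem \cite{Kurtz} gives a strong solution, uniqueness in law and the Markov property. Let $P_t$ be the resulting semigroup on $\Dsp^\gamma\cup\{\dagger\}$, where $\dagger$ is the state after the lifetime. By Proposition \ref{prpStationary} and uniqueness in law,
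\begin{equation}\label{eqIdent}
P_t(\phi,\{\dagger\})=0\ \text{ for }\Prob\text{-almost every }\phi,\qquad P_t=T_t\ \text{ on }L^2(\Prob).
\end{equation}

\section{Coupling and convergence to equilibrium}\label{sectCoupling}

\begin{prp}\label{prpFeller}
For all $A,t,\eps>0$ there is $\delta>0$ with the following property. If $|\phi_0|_\gamma,|\tphi_0|_\gamma\le A$ and $\|\phi_0-\tphi_0\|_\infty\le\delta$, then
\[
\big\|P_t(\phi_0,\cdot)-P_t(\tphi_0,\cdot)\big\|_{\mathrm{TV}}\le\eps .
\]
\end{prp}

\begin{proof}
Choose $T\le\min(t,T_A)$ so small that the event $\{S\le T\}$ has probability at most $\eps/2$. Let $\tphi$ be the solution from $\tphi_0$ without forcing. We steer a solution $\phi$ from $\phi_0$ so that it meets $\tphi$ at time $T$. The forcing must be smoother than the difference of the two solutions, so we mollify it on a scale which shrinks as time approaches $T$.

\textbf{Step 1: the forcing.} Let $\mathsf S_r$ be convolution with a smooth probability kernel at scale $r$. Put $K_s=(T-s)^{-2}$ and $r_s=K_s^{-1/(2\kappa)}$. For $s<T\wedge S$ let
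\begin{equation}\label{eqFeedback}
u_s=-K_s\,\G\,\mathsf S_{r_s}h_s,\qquad h_s=w_{\tphi_s}\cdot\big(\tphi_s^{-1}-\phi_s^{-1}\big).
\end{equation}
If the $C^2$ norm of this field exceeds $1$, we divide by that norm. After time $T\wedge S$ we put $u_s=0$.

This is an equation for $u$, since $\phi$ depends on $u$. By Proposition \ref{prpLocal}, all solutions involved satisfy $|\cdot|_\gamma\le A'$ up to time $T\wedge S$. By Lemma \ref{lmmStability}, for two forcings $u,\bar u$ and $s\le T'<T$, the resulting fields \eqref{eqFeedback} differ in $C^2$ by at most
\[
C_{T'}\int_0^s(s-s')^{\kappa-1}\|u_{s'}-\bar u_{s'}\|_2\d s' .
\]
So Picard iteration converges on $[0,T']$ for every $T'<T$. It produces an adapted forcing $u$, continuous on $[0,T\wedge S)$.

\textbf{Step 2: the two solutions meet.} In the notation of \eqref{eqPDE}, $h=(g\zeta)\circ\phi^{-1}$. This function vanishes at the points $\theta_j$ and has $\|h\|_\gamma\le C\|\zeta\|_1$. As long as no division has taken place,
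\[
\frac1g\,u\circ\phi=-K\zeta+\frac Kg\big(\G(h-\mathsf S_rh)\big)\circ\phi .
\]
We have $\|h-\mathsf S_rh\|_{2\kappa}\le Cr^{\gamma-2\kappa}\|h\|_\gamma$ and $Kr^{\gamma-2\kappa}=1$. So the last term has $C^{2\kappa}$ norm at most $C\|\zeta\|_1$, uniformly in $K$.

Therefore $\exp(\int_0^sK)\,\zeta_s$ satisfies \eqref{eqVolterra} without the forcing term. We obtain
\[
\|\zeta_s\|_{1+\kappa}\le C\exp\Big\{\frac1T-\frac1{T-s}\Big\}\|\zeta_0\|_{1+\kappa},
\qquad
\|u_s\|_2\le CK_sr_s^{-2}\|\zeta_s\|_\infty\le C_T\|\zeta_0\|_{1+\kappa}.
\]
The function $\zeta_0$ is bounded in $C^{1+\gamma}$ and is $O(\delta)$ in the uniform norm. By interpolation, $\|\zeta_0\|_{1+\kappa}\to0$ as $\delta\to0$. So for small $\delta$ the division never takes place. On the event $\{S>T\}$ we get $\zeta_T=0$, and by pathwise uniqueness the two solutions agree from time $T$ on.

\textbf{Step 3: change of measure.} We have $u_s=\sum_k\langle u_s,e_k\rangle\,\te_k$. So $\phi$ solves \eqref{eqSDE} without forcing for the processes $B^k_s+2^{-1/2}\int_0^s\langle u_{s'},e_k\rangle\d s'$. Moreover,
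\[
\int_0^T\langle u_s,u_s\rangle\d s\le C\int_0^T\|u_s\|_2^2\d s\le C_T\|\zeta_0\|_{1+\kappa}^2 .
\]
By Girsanov's theorem, Pinsker's inequality and uniqueness in law, the law of $\phi_t$ is within $C_T\|\zeta_0\|_{1+\kappa}$ of $P_t(\phi_0,\cdot)$ in total variation. By Step 2 it is within $\eps/2$ of $P_t(\tphi_0,\cdot)$. Taking $\delta$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrWP}]
Only global existence remains. Fix $t>0$, and let $\mathcal N$ be either $\{\dagger\}$ or a Borel set with $\Prob(\mathcal N)=0$. By \eqref{eqIdent}, $P_t(\phi,\mathcal N)=0$ for $\Prob$-almost every $\phi$. By \eqref{eqSupport}, every $\phi_0\in\Dsp^\gamma$ is a uniform limit of such points $\phi$ with $|\phi|_\gamma$ bounded. Proposition \ref{prpFeller} gives
\begin{equation}\label{eqNull}
P_t(\phi_0,\mathcal N)=0\qquad\text{for every }\phi_0\in\Dsp^\gamma .
\end{equation}
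The case $\mathcal N=\{\dagger\}$ shows that the lifetime is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrGap}]
The lower bounds on $\lambda(\sigma)$ follow from \eqref{eqGapLower} and $m(\sigma)\to0$. Inequality \eqref{eqPoincare} extends from $\Cyl$ to the domain of the closed form. The decay of the variance then follows from \eqref{eqIdent} and the spectral theorem.

For the upper bound, take $F=\phi(1/6)$ and a smooth $v$ which vanishes at the points $\theta_j$ and has $v(1/6)=1$. By (M4), $\E[\partial_vF]\to1$ as $\sigma\to0$. Lemma \ref{lmmIBP} gives $\E b_v=0$ and
\[
\E[\partial_vF]^2\le\Var(F)\,\E[b_v^2],\qquad
\E[b_v^2]=-\E[\partial_vb_v]\le C\beta\,\E Y\le C\beta\,\E\|\phi'\|_\infty .
\]
By Corollary \ref{crlMoments}, $\Var(F)\ge c\sigma^2$ for small $\sigma$. Since $\Gamma(F)\le C$, we get $\lambda(\sigma)\le C\sigma^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrErg}]
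Reversibility follows from \eqref{eqIdent}, and absolute continuity is \eqref{eqNull}. Let $\rho$ be the density of $P_1(\phi_0,\cdot)$ with respect to $\Prob$. By reversibility, $P_{1+t}(\phi_0,\cdot)$ has density $P_t\rho$. The semigroup is a contraction on $L^1(\Prob)$, and $L^2(\Prob)$ is dense in $L^1(\Prob)$. So Theorem \ref{thrGap} gives $P_t\rho\to1$ in $L^1(\Prob)$. This is convergence in total variation. Integrating it over $\phi_0$ shows that every invariant probability measure equals $\Prob$.
\end{proof}

\end{document}
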